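\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\textnormal{E}}
\newcommand{\Ent}{\textnormal{H}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Entropy of Backwards Analysis by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Backwards analysis bounds the expected cost of inserting $n$ elements in random order. Knudsen and Thorup proved that if its bounds are to hold within a factor $\alpha$ for all cost functions, then the order must have entropy at least $\floor{n/(48\alpha)}$. Their proof replaces the given distribution by an auxiliary Markov chain and estimates the entropy of part of that chain from both sides.

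We give a short counting proof of the same theorem. It constructs an explicit cost function under which each step of a permutation either pays a high price or halves a certain probability. Entropy enters only through its definition. A variant of the argument improves the constant from $48$ to $e^2<7.4$.
\end{abstract}

\section{Introduction}

Many randomized algorithms begin by shuffling their input. The analysis usually treats the shuffle as uniform, while an implementation derives it from a short seed. It is therefore natural to ask which methods of analysis remain valid when little randomness is available. For backwards analysis, Knudsen and Thorup~\cite{KT} showed that even a constant factor guarantee takes a linear number of random bits. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Backwards analysis}

An incremental algorithm inserts the elements of $[n]=\set{1,\ldots,n}$ in the order $\pi(1),\ldots,\pi(n)$ given by a permutation $\pi\in S_n$. After step $i$ it holds the set $\pi([i])=\set{\pi(1),\ldots,\pi(i)}$. A \emph{cost function} specifies, for $x\in Y\subseteq[n]$, the price $c(x,Y)$ of completing the set $Y$ by inserting $x$. The whole run costs
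\[
  c(\pi)=\sum_{i=1}^n c\bigl(\pi(i),\pi([i])\bigr)\,.
\]
We call $c$ \emph{normalized} if $\sum_{x\in Y}c(x,Y)\le\abs{Y}$ for every non-empty $Y\subseteq[n]$, that is, if the average price in each set is at most $1$.

Backwards analysis, popularized by Seidel~\cite{Seidel}, rests on the fact that for a uniform permutation, $\pi(i)$ is uniform in $\pi([i])$ once this set is given. Every normalized cost function then has expected total cost at most $n$. The following definition asks for the same conclusion up to a factor $\alpha$.

\begin{definition}[\cite{KT}]
A distribution $\D$ over $S_n$ is \emph{backwards $\alpha$-efficient} if $\E_{\pi\sim\D}[c(\pi)]\le\alpha n$ for every normalized cost function $c$.
\end{definition}

The constant cost function $1$ shows that $\alpha\ge1$. All cost functions used in this paper are non-negative.

\subsection{Results}

The main theorem of~\cite{KT} says that a backwards $\alpha$-efficient distribution has entropy at least $\floor{n/(48\alpha)}$. In Section~\ref{sec:lower} we prove it from the definitions, for all $n$, all $\alpha$, and arbitrary distributions. The proof bounds the cost of each individual permutation in terms of its probability, and the theorem is the average of these bounds.

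Section~\ref{sec:constant}, which is not needed for the main theorem, improves the bound to $\floor{n/(e^2\alpha)}$. We do not revisit the other results of~\cite{KT}, on minwise permutations, single batches, and upper bounds.

\subsection{Comparison with earlier work}

The only earlier proof that we know of is the original one. Knudsen and Thorup encode $\D$ as a weighted transition graph on the subsets of $[n]$ and pass to a second distribution, the memoryless walk on this graph. By averaging they find a window of $\Theta(n/\alpha)$ steps with low expected cost. They bound the entropy of the walk in this window from above by describing its two end sets and the order in between, and from below by the Markov property and two applications of Jensen's inequality.

We keep two of their ideas: to look at stretches of $\Theta(n/\alpha)$ steps, and to use that the set at the end of a stretch carries no more information than the permutation. We need no transition graph, no second distribution, no choice of window, no entropy inequalities, and no convexity.

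In their place we use the halving argument from online learning, due to Barzdin and Freivalds~\cite{BF} and Littlestone~\cite{Littlestone}; see~\cite{LW} for weighted hypotheses. A learner who follows the majority of the surviving hypotheses loses half of their weight at every mistake, and so makes few mistakes. The difficulty in applying this here is that a cost function sees only the current set, and not the order of the other elements. What we add is a notion of survival that depends on the set alone.

A related lower bound is due to Menuhin and Naor~\cite{MN}. They show by a compression argument that if a dealer has $m$ bits of memory, then $\Omega(n/m)$ of the $n$ cards can be guessed in expectation. In their game the guesser may use the entire history.

\section{Preliminaries}

We write $\lg$ for the logarithm to base $2$, and let $[0]=\emptyset$. Given a distribution $\D$ over $S_n$, let $p(\pi)$ be the probability of $\pi$. As in~\cite{KT}, entropy is measured with the natural logarithm: $\Ent(\D)=\E_{\pi\sim\D}[\ln(1/p(\pi))]$.

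\section{Lower Bound}\label{sec:lower}

The idea is to read $\pi$ backwards, as a sequence of deletions, in blocks of $q$ steps. While the current set $Y$ shrinks from size $a+q$ to size $a$, say that a permutation survives if its first $a$ elements are still in $Y$. For each survivor, at most $q$ elements of $Y$ can be deleted without killing it. Hence at most $2q$ elements can be deleted without killing at least half of the survivors, weighted by probability, and we put all the cost on these elements. Since $\pi$ itself always survives, it can avoid them at most $\lg(1/p(\pi))$ times per block.

\begin{theorem}[Knudsen and Thorup~\cite{KT}]\label{thm:main}
Every backwards $\alpha$-efficient distribution $\D$ over $S_n$ satisfies $\Ent(\D)\ge\floor{\frac{n}{48\alpha}}$.
\end{theorem}

\begin{proof}
Let $q$ be a positive integer, to be chosen at the end. Divide $[n]$ into \emph{blocks} $\set{a+1,\ldots,a+q}\cap[n]$, where $a=0,q,2q,\ldots$ and $a<n$. For each such $a$ and each $Y\subseteq[n]$ let
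\[
  w_a(Y)=\Pr_{\sigma\sim\D}\bigl[\sigma([a])\subseteq Y\bigr]\,.
\]
For $x\in Y$, take the block with $a<\abs{Y}\le a+q$ and define
\[
  c(x,Y)=
  \begin{cases}
    \abs{Y}/(2q) & \text{if } w_a(Y\setminus\set{x})>w_a(Y)/2\,,\\
    0 & \text{otherwise.}
  \end{cases}
\]

\emph{The cost function is normalized.} An $a$-element subset of $Y$ lies in $Y\setminus\set{x}$ for exactly $\abs{Y}-a\le q$ choices of $x\in Y$, so
\begin{equation}\label{eq:count}
  \sum_{x\in Y}w_a(Y\setminus\set{x})\le q\,w_a(Y)\,.
\end{equation}
At most $2q$ terms of this sum can exceed $w_a(Y)/2$, and therefore $\sum_{x\in Y}c(x,Y)\le\abs{Y}$.

\emph{Few steps are free.} Fix $\pi$ with $p(\pi)>0$, and write $Y_i=\pi([i])$. For a block $\set{a+1,\ldots,b}$ we have
\begin{equation}\label{eq:chain}
  1\ge w_a(Y_b)\ge w_a(Y_{b-1})\ge\cdots\ge w_a(Y_a)\ge p(\pi)\,,
\end{equation}
where the last inequality comes from the outcome $\sigma=\pi$. If a step $i$ of the block costs $0$, then $w_a(Y_{i-1})\le w_a(Y_i)/2$. So the block has at most $\lg(1/p(\pi))$ such free steps. The first block has none, because $w_0$ is identically $1$, and there are at most $n/q$ other blocks. Every step $i$ that is not free costs $i/(2q)$. Since $\sum_{i=1}^n i\ge n^2/2$, and each free step removes at most $n$ from this sum,
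\begin{equation}\label{eq:pointwise}
  c(\pi)\ge\frac{1}{2q}\left(\frac{n^2}{2}-n\cdot\frac{n}{q}\lg\frac{1}{p(\pi)}\right)
  =\frac{n^2}{4q}\left(1-\frac{2}{q}\lg\frac{1}{p(\pi)}\right).
\end{equation}

\emph{Averaging.} Choose $q=6\floor{\frac{n}{48\alpha}}\le\frac{n}{8\alpha}$; if this is $0$, the theorem is trivial. Taking expectations in~\eqref{eq:pointwise} and using $\E_{\pi\sim\D}[c(\pi)]\le\alpha n$, we get
\[
  1-\frac{2\,\Ent(\D)}{q\ln2}\le\frac{4q\alpha}{n}\le\frac12\,.
\]
As $\ln2>2/3$, this gives $\Ent(\D)\ge\frac{q\ln2}{4}\ge\frac{q}{6}=\floor{\frac{n}{48\alpha}}$.
\end{proof}

Note that~\eqref{eq:pointwise} holds for every positive integer $q$. For example, if $\pi$ is computed from a uniform seed of $s\ge1$ bits, then $p(\pi)\ge2^{-s}$ for every possible output. Taking $q=4s$ gives a normalized cost function with $c(\pi)\ge n^2/(32s)$ for every value of the seed.

\section{Improved Constant}\label{sec:constant}

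We get a better constant by charging each element in proportion to the surviving weight. The resulting telescoping product is familiar from prediction under logarithmic loss; see~\cite[Chapter~9]{CL}.

\begin{theorem}
Every backwards $\alpha$-efficient distribution $\D$ over $S_n$ satisfies $\Ent(\D)\ge\floor{\frac{n}{e^2\alpha}}$.
\end{theorem}

\begin{proof}
Let $q=\floor{\frac{n}{e^2\alpha}}$, which we may assume is positive. With blocks and $w_a$ as before, and with $a<\abs{Y}\le a+q$, define
\[
  c(x,Y)=\frac{\abs{Y}}{q}\cdot\frac{w_a(Y\setminus\set{x})}{w_a(Y)}\,,
\]
or $c(x,Y)=0$ if $w_a(Y)=0$. This cost function is normalized by~\eqref{eq:count}.

Fix $\pi$ with $p(\pi)>0$, and write $Y_i=\pi([i])$. Over a block $\set{a+1,\ldots,b}$, the ratios $w_a(Y_{i-1})/w_a(Y_i)$ multiply to $w_a(Y_a)/w_a(Y_b)$. This equals $1$ for the first block, and by~\eqref{eq:chain} it is at least $p(\pi)$ for each of the at most $n/q$ others. The inequality of arithmetic and geometric means and the bound $n!\ge(n/e)^n$ give
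\[
  \frac{c(\pi)}{n}
  \ge\left(\frac{n!}{q^n}\,p(\pi)^{n/q}\right)^{1/n}
  \ge\frac{n}{eq}\,p(\pi)^{1/q}
  \ge\alpha\exp\left(1-\frac1q\ln\frac{1}{p(\pi)}\right).
\]
Taking expectations and using the convexity of $\exp$, we obtain $\alpha\ge\alpha\exp(1-\Ent(\D)/q)$, and hence $\Ent(\D)\ge q$.
\end{proof}

\end{document}
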